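\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\wG}{\widehat{G}}

\begin{document}

\title{Baire duals and finite compact sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta: a totally bounded abelian group whose dual is Baire in the finite-open topology has no infinite compact subsets. The proof rests on the pigeonhole principle and one application of Zorn's lemma. It needs neither independent sets nor a separate treatment of torsion.
\end{abstract}

\maketitle

\section{Introduction and basic facts}

Let $G$ be a totally bounded abelian group, and write $\wG_p$ for its group of continuous characters with the finite-open topology. Chasco, Dom\'inguez and Tkachenko \cite[Question 3.4]{CDT} asked whether the Baire property of $\wG_p$ forces the compact subsets of $G$ to be finite. Bruguera and Tkachenko \cite[Corollary 2.4]{BT} had already ruled out non-trivial convergent sequences. The answer was shown to be positive for bounded torsion groups in \cite{CDT}, for torsion groups by Au\ss enhofer and Dikranjan \cite{AD}, and in general by Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta \cite[Theorem 2.12]{FHST}. Their theorem has recently been used by Xie and Yang \cite{XY} in the construction of reflexive groups without non-trivial separable quotients.

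The only earlier proof of the general case known to us is the one in \cite{FHST}, which goes through ten lemmas. It prescribes the values of characters on independent sets, and so it has to find independent sets inside compact ones. This requires a reduction to bounded torsion groups, an induction on the exponent, and the preservation of the Baire property by continuous homomorphisms of precompact groups. It also quotes the result on convergent sequences and two theorems on scattered compact spaces.

Our observation is that independence is not needed. For \emph{every} infinite set $A\subseteq G$, the characters with small oscillation on $A$ form a nowhere dense set (Lemma \ref{lem:group}). It then suffices to find countably many infinite sets such that each character has small oscillation on one of them. Any infinite compact subset of $G$ supplies such a family (Lemma \ref{lem:space}).

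The ingredients have the following sources. The pigeonhole argument in Lemma \ref{lem:group} is the standard reason why an equicontinuous set of characters of a precompact group is finite, a fact that also underlies \cite[Corollary 2.4]{BT}. Lemma \ref{lem:space} is a theorem of Banakh, Mykhaylyuk and Zdomskyy \cite[Theorem 3]{BMZ}, who used it to show that certain function spaces are meager. They derive it from the existence of a map onto $[0,1]$. We prove it directly, by applying the usual minimality argument for irreducible maps to a binary tree of closed sets. The final category step follows the same pattern as \cite[Lemma 2.9]{FHST}, where it is traced to a folklore argument in \cite[p.~213]{JNR}.

All groups below are abelian, and all spaces are Hausdorff. We put $\TT=\mathbb{R}/\mathbb{Z}$ and write $\|t\|$ for the distance from $t\in\TT$ to $0$. The group $\wG$ consists of the continuous homomorphisms $G\to\TT$, and $\wG_p$ is this group with the topology inherited from $\TT^G$. We call $G$ \emph{maximally almost periodic} (MAP) if $\wG$ separates its points. Every totally bounded group is MAP \cite{CR}. Two elementary facts will be used.
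\begin{enumerate}
\item[(a)] Being a subgroup of the compact group $\TT^G$, the group $\wG_p$ is precompact. Thus it is covered by finitely many translates of any subset with non-empty interior.
\item[(b)] Every non-zero subgroup of $\TT$ contains some $t$ with $\|t\|>1/4$, because $\|2t\|=2\|t\|$ whenever $\|t\|\le 1/4$.
\end{enumerate}

Section 2 contains the two lemmas, followed by the theorem. Section 3 records some consequences.

\section{Networks of infinite sets}

\begin{defn}
Following \cite{BMZ}, an \emph{i-network} at a point $x$ of a space $X$ is a family of infinite subsets of $X$ such that every neighborhood of $x$ contains a member of the family. The members need not contain $x$.
\end{defn}

\begin{lem}\label{lem:group}
Let $G$ be a MAP group and let $A\subseteq G$ be infinite. Then
\[
F(A):=\{\chi\in\wG:\ \|\chi(a)-\chi(b)\|\le 1/8\ \text{ for all } a,b\in A\}
\]
is closed and nowhere dense in $\wG_p$.
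\end{lem}

\begin{proof}
The set $F(A)$ is closed because evaluations are continuous. Suppose that it has non-empty interior. By (a), there are $\psi_1,\dots,\psi_k\in\wG$ with $\wG=\bigcup_{i=1}^k(\psi_i+F(A))$. Cut $\TT$ into eight arcs of length $1/8$. Since $A$ is infinite, there are distinct $a,b\in A$ such that, for each $i\le k$, the points $\psi_i(a)$ and $\psi_i(b)$ lie in the same arc. Any $\chi\in\wG$ has the form $\psi_i+\varphi$ with $\varphi\in F(A)$, so
\[
\|\chi(a-b)\|\le\|\psi_i(a)-\psi_i(b)\|+\|\varphi(a)-\varphi(b)\|\le 1/4 .
\]
By (b), the subgroup $\{\chi(a-b):\chi\in\wG\}$ of $\TT$ is zero. As $G$ is MAP, this gives $a=b$, a contradiction.
\end{proof}

\begin{lem}[Banakh, Mykhaylyuk and Zdomskyy]\label{lem:space}
Every infinite compact space $K$ has a countable i-network at some point.
\end{lem}

\begin{proof}
By compactness, every infinite subset of $K$ has an accumulation point. Suppose first that some infinite closed set $C\subseteq K$ has exactly one, say $x$. Then $C\setminus U$ is finite for every open $U\ni x$. Hence the tails of any sequence of distinct points of $C$ form an i-network at $x$.

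Otherwise, every infinite closed set has two accumulation points. Intersecting it with disjoint closed neighborhoods of these points, we see that it contains two disjoint infinite closed sets. Starting from $C_\emptyset=K$, we can therefore choose infinite closed sets $C_s$, indexed by the finite binary words $s$, such that $C_{s0}$ and $C_{s1}$ are disjoint subsets of $C_s$.

Consider the closed subsets of $K$ that meet every $C_s$. The space $K$ is one of them, and so is the intersection of any chain of them, since each $C_s$ is compact. By Zorn's lemma there is a minimal one, $L$. Each set $L\cap C_s$ is infinite, because it meets the pairwise disjoint sets $C_{s1},C_{s01},C_{s001},\dots$. Fix $x\in L$. If $U\ni x$ is open, then $L\setminus U$ is a proper closed subset of $L$, so it misses some $C_s$. This means that $L\cap C_s\subseteq U$. Thus the sets $L\cap C_s$ form a countable i-network at $x$.
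\end{proof}

The main result follows at once.

\begin{thm}[Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta]\label{thm:main}
Let $G$ be a totally bounded abelian group, or more generally a MAP abelian group. If $\wG_p$ is Baire, then all compact subsets of $G$ are finite.
\end{thm}

\begin{proof}
Suppose that $K\subseteq G$ is compact and infinite. By Lemma \ref{lem:space}, $K$ has an i-network $\{A_n\}_{n<\omega}$ at some point $x$. Given $\chi\in\wG$, the neighborhood $\{y\in K:\|\chi(y)-\chi(x)\|<1/16\}$ of $x$ contains some $A_n$, and then $\chi\in F(A_n)$. Hence $\wG=\bigcup_{n<\omega}F(A_n)$. By Lemma \ref{lem:group}, $\wG_p$ is meager in itself, so it is not Baire.
\end{proof}

\section{Some consequences of the main result}

Compactness served only to produce a countable i-network, so the same argument gives more.

\begin{cor}
Let $G$ be a MAP group such that $\wG_p$ is Baire. Then $G$ has no countable i-network at any point. In particular, every non-empty subspace of $G$ with a countable $\pi$-base has an isolated point.
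\end{cor}

\begin{proof}
For the first assertion, repeat the proof of Theorem \ref{thm:main} with $G$ in place of $K$. For the second, note that a $\pi$-base of a space without isolated points consists of infinite sets, so it is an i-network at every point of that space.
\end{proof}

We also recover two applications from \cite[Section 3]{FHST}. Recall that a group $H$ is \emph{$g$-barrelled} if the compact subsets of $\widehat H_p$ are equicontinuous.

\begin{cor}
Let $H$ be a totally bounded Baire group. Then $\widehat H_p$ has no infinite compact subsets, and $H$ is $g$-barrelled. If $H$ has no infinite compact subsets either, then it is Pontryagin reflexive.
\end{cor}

\begin{proof}
Put $G=\widehat H_p$. By the Comfort--Ross theorem \cite{CR} (see also \cite{RT}), evaluation is a topological isomorphism of $H$ onto $\wG_p$. So the compact subsets of $G$ are finite by Theorem \ref{thm:main}, and hence equicontinuous. If those of $H$ are finite as well, then the compact-open and finite-open topologies agree on both $\widehat H$ and $\wG$. The same isomorphism then shows that $H$ is reflexive.
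\end{proof}

\end{document}
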